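\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\e}{\varepsilon}
\newcommand{\ti}{\tilde}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\ri}{{\rm i}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Arg}{Arg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary construction of the rotation number]{An elementary construction of the rotation number for almost periodic potentials with jumps and $\delta$-interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Damanik, Zhang and Zhou proved that a Schr\"odinger operator on the line has a rotation number when its potential is almost periodic with jump discontinuities and $\delta$-interactions. We give a short proof that uses only calculus. One differential inequality compares the Pr\"ufer angles of nearby potentials on intervals of any length, and Bohr's argument for the mean value then gives the limit. The same inequality yields uniform convergence on the hull and log-H\"older continuity in the energy and the potential.
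\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of the spectral theory of a one-dimensional Schr\"odinger operator can be read off from the oscillation of the solutions $\psi$ of its eigenvalue equation. For almost periodic potentials, Johnson and Moser \cite{JM} showed that the vector $(\psi',\psi)$ turns around the origin at a definite average speed, the \emph{rotation number} $\rho(E)$. This is a continuous function of the energy $E$, and its values label the gaps of the spectrum.

The existence of $\rho(E)$ is usually obtained from ergodic theory. The translates of the potential are completed to a compact, uniquely ergodic system, and the angle of $(\psi',\psi)$ defines a skew product over it. Johnson and Moser, and Herman \cite{He} in a general setting, then work with the invariant measures of this skew product. Over a merely ergodic base, almost sure existence follows from the theorems of Birkhoff or Kingman; see \cite{LL,Ja}. The rotation number has since been constructed for almost periodic lattices, point interactions and certain measures \cite{ZZ,DZ,DZZ,DMZZ}. Recently it was constructed for Sturm--Liouville operators \cite{TWXZ}, again by means of invariant measures.

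The model treated here is that of Damanik, Zhang and Zhou \cite{DZZ}, namely
\[
H\psi=-\psi''+\Bigl(q(x)+\sum_{n\in\Z}v_n\delta(x-x_n)\Bigr)\psi ,
\]
where $q$ may jump at the points of $\Gamma=\{x_n\}$, and the triple $(q,\{v_n\},\Gamma)$ is almost periodic. A solution of $H\psi=E\psi$ is a continuous function with
\begin{equation}\label{sys}
\begin{cases}
\psi''=(q-E)\psi & \text{on } \R\setminus\Gamma,\\
\psi'(x_n+)=\psi'(x_n-)+v_n\psi(x_n) & \text{for } n\in\Z.
\end{cases}
\end{equation}
The main result of \cite{DZZ}, Theorem 5.3 there, states that the rotation number of \eqref{sys} exists and does not depend on the solution. Theorem 5.4 there adds continuity in $E$. A large part of that paper is spent on building a compact hull with an equicontinuous shift and a continuous skew product over it. This preparation would remain necessary if the last step were replaced by an appeal to Herman's theorem.

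We prove both results without a dynamical system or an ergodic theorem. The key fact is that the angles of two $\e$-close potentials drift apart at a speed $O(1/\log(1/\e))$. Comparing a potential with its own shifts gives existence. Comparing two solutions gives independence of the initial angle, and comparing two energies gives continuity. No result from the literature is used in the proofs.

The ingredients have precedents. The reason for the slow drift is that the difference of two angles needs a long time to pass a multiple of $\pi$. Gorodetski and Kleptsyn \cite{GK} used this in discrete time to prove log-H\"older dependence on a parameter, recovering a theorem of Craig and Simon \cite{CS}. They take the existence of the rotation number from ergodic theory, whereas here the estimate is what proves existence. Our Lemma \ref{drift} is a continuous-time form of their argument, carried out by separation of variables as in Osgood's uniqueness criterion. Differences of Pr\"ufer angles are also basic to relative oscillation theory \cite{KT}. Lemma \ref{mean} is Bohr's proof of the mean value theorem \cite{Bo}, with a sublinear error allowed. The $\delta$-interactions are removed by a quasi-derivative, a standard device for singular potentials \cite{SS,HM,LSW}.

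Section \ref{s2} contains two lemmas on functions of a real variable, and Section \ref{s3} defines the potentials. In Section \ref{s4} we replace \eqref{sys} by a scalar equation without impulses and prove the drift estimate. Existence and continuity of the rotation number follow in Section \ref{s5}.

\medskip
The following notation is used:
\begin{itemize}
\item $\langle y\rangle:=\dist(y,\pi\Z)$ for $y\in\R$;
\item $\ri$ is the imaginary unit, and $\Arg$ is the principal argument;
\item $m,M,B,R$ are fixed bounds for the potentials and energies;
\item $C$ is a constant that depends only on these four numbers and may change from line to line.
\end{itemize}

\section{Drift and Mean Motion}\label{s2}

\subsection{Drift}

The first lemma is the source of all our estimates.

\begin{lemma}\label{drift}
Let $K\ge0$, let $g\ge0$ be integrable on $[0,x]$, and let $D:[0,x]\to\R$ be absolutely continuous with $|D'|\le K\langle D\rangle+g$ almost everywhere. Then, for $0<\e<1$,
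\[
|D(x)-D(0)|\le\pi+\frac{\pi}{2\log(1/\e)}\Bigl(Kx+\frac1\e\int_0^x g(t)\rd t\Bigr).
\]
\end{lemma}

\begin{proof}
Divide the hypothesis by $\langle D\rangle+\e$ and integrate. This gives
\[
\Bigl|\int_{D(0)}^{D(x)}\frac{\rd y}{\langle y\rangle+\e}\Bigr|
\le\int_0^x\frac{|D'(t)|}{\langle D(t)\rangle+\e}\rd t
\le Kx+\frac1\e\int_0^x g(t)\rd t .
\]
Every interval of length $\pi$ contributes $2\log(1+\frac{\pi}{2\e})>2\log(1/\e)$ to the integral on the left. At least $|D(x)-D(0)|/\pi-1$ such intervals fit between $D(0)$ and $D(x)$ without overlap.
\end{proof}

\subsection{Mean Motion}

The second lemma produces the limit.

\begin{lemma}\label{mean}
Let $\phi:\R\to\R$ be Lipschitz, and put $A(s,x):=\phi(s+x)-\phi(s)$. Suppose that for every $\eta>0$ there is a number $c_\eta$ with
\begin{equation}\label{hom}
|A(s,x)-A(0,x)|\le c_\eta+\eta x\qquad\text{for all } s\in\R,\ x>0.
\end{equation}
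Then there is $\rho\in\R$ such that $A(s,x)/x\to\rho$ as $x\to+\infty$, uniformly in $s$.
\end{lemma}

\begin{proof}
Fix $\eta$ and $x$. With $N=\lfloor y/x\rfloor$ we have
\[
A(0,y)=\sum_{j=0}^{N-1}A(jx,x)+O(1)\qquad\text{as } y\to+\infty.
\]
By \eqref{hom}, the upper and lower limits of $A(0,y)/y$ both lie within $\eta+c_\eta/x$ of $A(0,x)/x$. Since $\eta+c_\eta/x$ can be made arbitrarily small, they have a common value $\rho$. Using \eqref{hom} once more, we get $|A(s,x)/x-\rho|\le2\eta+2c_\eta/x$.
\end{proof}

\section{Almost Periodic Potentials with Jumps and $\delta$-Interactions}\label{s3}

Fix $0<m\le M$ and $B>0$. Let $\cP$ be the set of triples $P=(q,\{v_n\}_{n\in\Z},\Gamma)$, where $\Gamma=\{x_n\}_{n\in\Z}$, the function $q$ is real and measurable, the $v_n$ are real, and
\[
x_0=0,\qquad m\le x_{n+1}-x_n\le M,\qquad |v_n|\le B,\qquad |q|\le B\ \text{ on }\R\setminus\Gamma .
\]
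The \emph{shift} of $P$ by $k\in\Z$ is
\[
P\cdot k:=\bigl(q(\cdot+x_k),\{v_{n+k}\}_{n\in\Z},\{x_{n+k}-x_k\}_{n\in\Z}\bigr)\in\cP .
\]
We call $P,\ti P\in\cP$ \emph{$\e$-close} if
\begin{itemize}
\item the Hausdorff distance between $\Gamma$ and $\ti\Gamma$ is less than $\e$;
\item $\sup_n|v_n-\ti v_n|<\e$; and
\item $|q(x)-\ti q(x)|<\e$ whenever $\dist(x,\Gamma\cup\ti\Gamma)>\e$.
\end{itemize}
The \emph{hull} $\mathrm H(P)$ is the set of those $\ti P\in\cP$ which, for every $\e>0$, are $\e$-close to some shift of $P$.

\begin{definition}\label{ap}
A triple $P\in\cP$ is almost periodic if for every $\e>0$ there is $L\in\N$ for which at least one of the following holds:
\begin{itemize}
\item[i):] every interval $[n,n+L]$, $n\in\Z$, contains an integer $k$ such that $P\cdot k$ is $\e$-close to $P$;
\item[ii):] every shift $P\cdot k$ is $\e$-close to some $P\cdot j$ with $|j|\le L$.
\end{itemize}
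\end{definition}

\begin{remark}
{\rm For $B$ large enough, this covers every potential in the main theorem of \cite{DZZ}, together with its hull. There $q$ is also required to be uniformly continuous off $\Gamma$, and the metric is one whose uniform structure has the relations ``$\e$-close'' as a base. Almost periodicity is defined in \cite[Section 3.3]{DZZ} by any one of three conditions. The Bohr-type condition is i). The other two, compactness of the hull and the Bochner-type condition, make the set of shifts totally bounded, which is ii). Thus we do not need the equivalence of the three conditions.}
\end{remark}

\section{Reduction to an Equation without Impulses}\label{s4}

From now on all energies lie in $[-R,R]$, where $R\ge0$ is arbitrary but fixed.

\subsection{The Modified Argument}

Let $P\in\cP$, and let $\psi\not\equiv0$ be a real solution of \eqref{sys}. The differential equation is understood almost everywhere, and $\psi'$ is taken right-continuous. The function $\zeta:=\psi'+\ri\psi$ has no zeros. A \emph{Pr\"ufer angle} of $(P,E)$ is an argument $\theta$ of such a $\zeta$ that is continuous on each $[x_n,x_{n+1})$, and that at $x_n$ is continued along the horizontal segment from $\zeta(x_n-)$ to $\zeta(x_n)$. This is the jump convention of \cite[Section 4.1]{DZZ}. Every $\Xi\in\R$ occurs as an initial angle $\theta(0)$.

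We cancel the jumps of $\psi'$ with a sawtooth. For $x\in[x_n,x_{n+1})$ put
\[
w_n:=\frac{v_n}{x_{n+1}-x_n},\qquad W(x):=w_n\,(x_{n+1}-x),\qquad U(x):=E-q(x)-w_n .
\]
Then $W(x_n-)=0$ and $W(x_n)=v_n$. Moreover, $|W|\le B$ and $|U|\le R+B+B/m$ off $\Gamma$. Define
\[
F(x,\alpha):=\bigl(\cos\alpha+W(x)\sin\alpha\bigr)^2+U(x)\sin^2\alpha .
\]
This function is $\pi$-periodic in $\alpha$, and for $x\notin\Gamma$ it satisfies
\begin{equation}\label{K}
|F|,\ |\partial_\alpha F|\le K:=2(1+B)^2+R+B+B/m .
\end{equation}

\begin{lemma}\label{red}
For every Pr\"ufer angle $\theta$ of $(P,E)$ there is a $K$-Lipschitz function $\phi:\R\to\R$ with
\[
|\phi-\theta|<\pi\qquad\text{and}\qquad\phi'(x)=F(x,\phi(x))\quad\text{almost everywhere}.
\]
\end{lemma}

\begin{proof}
Let $u:=\psi'-W\psi$ and $z:=u+\ri\psi$. Both $\psi'$ and $W\psi$ jump by $v_n\psi(x_n)$ at $x_n$, so $z$ is continuous, and hence locally Lipschitz. At each $x$, the points $z$ and $\zeta$ either coincide or lie in the same open half-plane, upper or lower. Therefore $z\ne0$, and
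\[
\phi:=\theta+\Arg(z/\zeta)
\]
is an argument of $z$ that is continuous off $\Gamma$ and satisfies $|\phi-\theta|<\pi$.

The function $\phi$ is also continuous at $x_n$. Indeed, $\zeta(x_n-)$, $\zeta(x_n)$ and $z(x_n)$ either coincide or lie in one such half-plane. The four numbers $\theta(x_n\pm)$, $\phi(x_n\pm)$ are then values of a single branch of the argument, so $\phi(x_n-)=\phi(x_n+)$. Hence $\phi$ is locally Lipschitz.

On $(x_n,x_{n+1})$ we have $W'=-w_n$, so $u'=-U\psi-W\psi'$. Consequently,
\[
\phi'=\frac{u\psi'-\psi u'}{|z|^2}=\frac{(u+W\psi)\psi'+U\psi^2}{|z|^2}
=\frac{(u+W\psi)^2+U\psi^2}{|z|^2}=F(x,\phi).
\]
The Lipschitz constant comes from \eqref{K}.
\end{proof}

We call any Lipschitz solution of $\phi'=F(x,\phi)$ a \emph{modified angle} of $(P,E)$. The function $F$ belonging to $P\cdot k$ is $F(x+x_k,\alpha)$. So if $\phi$ is a modified angle of $(P,E)$, then $\phi(\cdot+x_k)$ is one of $(P\cdot k,E)$.

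\subsection{Comparison of Arguments}

Set $\e_0:=\min\{1,m/2\}$.

\begin{lemma}\label{comp}
Let $0<\e<\e_0$, let $P,\ti P\in\cP$ be $\e$-close, and let $|E-\ti E|\le\e$. Then any modified angles $\phi$ of $(P,E)$ and $\ti\phi$ of $(\ti P,\ti E)$ satisfy
\[
\bigl|(\phi(x)-\phi(0))-(\ti\phi(x)-\ti\phi(0))\bigr|\le\pi+\frac{C(1+x)}{\log(1/\e)}\qquad\text{for all } x>0.
\]
\end{lemma}

\begin{proof}
Since $2\e<m$, each point of $\Gamma$ or $\ti\Gamma$ is at distance less than $\e$ from exactly one point of the other set. This pairing preserves the order and pairs $0$ with $0$. Hence $|x_n-\ti x_n|<\e$ for all $n$, and therefore
\[
|w_n-\ti w_n|\le\e/m+2B\e/m^2 .
\]

Let $S:=\{t:\dist(t,\Gamma)\le2\e\}$. If $t\in(x_n,x_{n+1})\setminus S$, then $t\in(\ti x_n+\e,\ti x_{n+1}-\e)$. It follows that $|q(t)-\ti q(t)|<\e$, and
\[
|U(t)-\ti U(t)|\le2\e+|w_n-\ti w_n|,\qquad
|W(t)-\ti W(t)|\le M|w_n-\ti w_n|+B\e/m .
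\]
Thus $|F-\ti F|\le C\e$ for $t\notin S$, while $|F-\ti F|\le2K$ for almost every $t\in S$. The set $S\cap[0,x]$ has measure at most $4\e(x/m+2)$. So $g(t):=\sup_\alpha|F(t,\alpha)-\ti F(t,\alpha)|$ satisfies
\[
\int_0^xg(t)\rd t\le C\e(1+x).
\]

Put $D:=\phi-\ti\phi$. Since $F$ is $\pi$-periodic and $K$-Lipschitz in $\alpha$, we have almost everywhere
\[
|D'|\le|F(t,\phi)-F(t,\ti\phi)|+|F(t,\ti\phi)-\ti F(t,\ti\phi)|\le K\langle D\rangle+g .
\]
Now apply Lemma \ref{drift}.
\end{proof}

\section{Rotation Number}\label{s5}

\subsection{Existence}

The next theorem contains \cite[Theorem 5.3]{DZZ}, as well as the uniformity on the hull obtained in its proof.

\begin{theorem}\label{main}
Let $P\in\cP$ be almost periodic and let $E\in\R$. There is a number $\rho_P(E)$ such that
\[
\lim_{x\to+\infty}\frac{\ti\theta(x)-\ti\theta(0)}{x}=\rho_P(E),
\]
uniformly over all $\ti P\in\mathrm H(P)$ and all Pr\"ufer angles $\ti\theta$ of $(\ti P,E)$. In particular, the rotation number of \eqref{sys} exists and is the same for every initial angle.
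\end{theorem}

\begin{proof}
Take $R\ge|E|$. Fix one modified angle $\phi$ of $(P,E)$, and write $A(s,x):=\phi(s+x)-\phi(s)$.

\medskip
\fbox{Claim 1}\ : $A(s,x)/x$ converges, uniformly in $s$, to a number $\rho_P(E)$.

Let $0<\e<\e_0$, and take $L$ from Definition \ref{ap}. Given $s\in\R$, choose $n$ with $|s-x_n|\le M$. There are integers $k,j$ with $|k-n|\le L$ and $|j|\le L$ such that $P\cdot k$ and $P\cdot j$ are $\e$-close: in case i) we can take $j=0$, and in case ii) we can take $k=n$. Lemma \ref{comp}, applied to $\phi(\cdot+x_k)$ and $\phi(\cdot+x_j)$, bounds $|A(x_k,x)-A(x_j,x)|$. Also, $A$ is $2K$-Lipschitz in its first variable, and $|s-x_k|+|x_j|\le(2L+1)M$. Therefore
\[
|A(s,x)-A(0,x)|\le2K(2L+1)M+\pi+\frac{C(1+x)}{\log(1/\e)} .
\]
As $\e$ is arbitrarily small, this is \eqref{hom}. The claim follows from Lemma \ref{mean}.

\medskip
\fbox{Claim 2}\ : the quotients in the theorem converge uniformly to $\rho_P(E)$.

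Let $0<\e<\e_0$. Any $\ti P\in\mathrm H(P)$ is $\e$-close to some $P\cdot k$. By Lemmas \ref{red} and \ref{comp}, every Pr\"ufer angle $\ti\theta$ of $(\ti P,E)$ satisfies
\[
\bigl|\ti\theta(x)-\ti\theta(0)-A(x_k,x)\bigr|\le3\pi+\frac{C(1+x)}{\log(1/\e)} .
\]
The convergence in Claim 1 is uniform in $s=x_k$, so
\[
\limsup_{x\to+\infty}\ \sup_{\ti P,\ti\theta}\ \Bigl|\frac{\ti\theta(x)-\ti\theta(0)}{x}-\rho_P(E)\Bigr|\le\frac{C}{\log(1/\e)} .
\]
Letting $\e\to0$ finishes the proof.
\end{proof}

\subsection{Continuity}

Lemma \ref{comp} also gives a quantitative form of \cite[Theorem 5.4]{DZZ}.

\begin{theorem}\label{cont}
Let $0<\e<\e_0$, and let $P,\ti P\in\cP$ be almost periodic and $\e$-close. If $E,\ti E\in[-R,R]$ and $|E-\ti E|\le\e$, then
\[
|\rho_P(E)-\rho_{\ti P}(\ti E)|\le\frac{C}{\log(1/\e)} .
\]
In particular, $\rho_P$ is continuous on $\R$, and locally log-H\"older continuous.
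\end{theorem}

\begin{proof}
Divide the inequality of Lemma \ref{comp} by $x$ and let $x\to+\infty$, using Claim 1 above for each of the two angles. For the last assertion, take $\ti P=P$ and $\e=|E-\ti E|$.
\end{proof}

\begin{remark}
{\rm No continuity of $q$ was used. Its jumps therefore need not lie on $\Gamma$, as long as Definition \ref{ap} holds.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bo} H.~Bohr, \emph{Almost Periodic Functions}, Chelsea, New York, 1947.

\bibitem{CS} W.~Craig and B.~Simon, Subharmonicity of the Lyaponov index, \emph{Duke Math. J.} \textbf{50} (1983), 551--560.

\bibitem{DMZZ} D.~Damanik, G.~Meng, M.~Zhang and Z.~Zhou, The rotation number for the Schr\"odinger operator with $\alpha$-norm almost periodic measures, \emph{Math. Z.} (2024).

\bibitem{DZZ} D.~Damanik, M.~Zhang and Z.~Zhou, The rotation number for almost periodic potentials with jump discontinuities and $\delta$-interactions, arXiv:2112.00372.

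\bibitem{DZ} D.~Damanik and Z.~Zhou, The rotation number for almost periodic Schr\"odinger operators with $\delta$-potentials, \emph{J. Dynam. Differential Equations} \textbf{34} (2022).

\bibitem{GK} A.~Gorodetski and V.~Kleptsyn, Log H\"older continuity of the rotation number, \emph{Ergodic Theory Dynam. Systems} (2025); arXiv:2410.15462.

\bibitem{He} M.~Herman, Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2, \emph{Comment. Math. Helv.} \textbf{58} (1983), 453--502.

\bibitem{HM} R.~Hryniv and Ya.~Mykytyuk, 1-D Schr\"odinger operators with periodic singular potentials, \emph{Methods Funct. Anal. Topology} \textbf{7} (2001), no.~4, 31--42.

\bibitem{Ja} T.~J\"ager, Neuronal coding of pacemaker neurons -- a random dynamical systems approach, arXiv:0903.4664.

\bibitem{JM} R.~Johnson and J.~Moser, The rotation number for almost periodic potentials, \emph{Comm. Math. Phys.} \textbf{84} (1982), 403--438.

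\bibitem{KT} H.~Kr\"uger and G.~Teschl, Relative oscillation theory, weighted zeros of the Wronskian, and the spectral shift function, arXiv:math/0703574.

\bibitem{LL} W.~Li and K.~Lu, Rotation numbers for random dynamical systems on the circle, \emph{Trans. Amer. Math. Soc.} \textbf{360} (2008), 5509--5528.

\bibitem{LSW} M.~Luki\'c, S.~Sukhtaiev and X.~Wang, Spectral properties of Schr\"odinger operators with locally $H^{-1}$ potentials, arXiv:2206.07079.

\bibitem{SS} A.~M.~Savchuk and A.~A.~Shkalikov, Sturm--Liouville operators with singular potentials, \emph{Math. Notes} \textbf{66} (1999), 741--753.

\bibitem{TWXZ} G.~Teschl, Y.~Wang, B.~Xie and Z.~Zhou, Gap labelling for almost periodic Sturm--Liouville operators, arXiv:2601.18312.

\bibitem{ZZ} M.~Zhang and Z.~Zhou, Uniform ergodic theorems for discontinuous skew-product flows and applications to Schr\"odinger equations, \emph{Nonlinearity} \textbf{24} (2011), 1539--1564.

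\end{thebibliography}

\end{document}
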